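# Hydrodynamics of symmetric exclusion in dynamic environments: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study symmetric exclusion on $\mathbb Z^d$ with time-dependent, space-time ergodic conductances. The conductances may be unbounded and long-range, and may vanish for arbitrarily long times. We assume only irreducibility and $\mathbb E\sum_z a_0(0,z)|z|^2<\infty$. We prove that the quenched hydrodynamic limit in path space holds, with a nondegenerate heat equation, if and only if the annealed random walk is not subdiffusive in any direction. No invariance principle, ellipticity, negative moment or mixing condition is assumed. The main step is a proof that a caloric coordinate is asymptotically linear, without any integrability of its unweighted gradient.

## 1. Introduction

### 1.1 The model

An *environment* is a family of measurable functions $t\mapsto a_t(x,y)=a_t(y,x)\ge0$, for $x\ne y$ in $\mathbb Z^d$, such that $\bar a_t(x)=\sum_y a_t(x,y)$ is locally integrable. Put independent Poisson marks of intensity $a_t(x,y)\,dt$ on each pair $\{x,y\}$. The walk $X$ that crosses every mark it meets has generator
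$$A_tf(x)=\sum_z a_t(x,x+z)\nabla_zf(x),\qquad \nabla_zf(x)=f(x+z)-f(x).$$

The environment is *admissible* if, from any given space-time point, this walk almost surely does not explode, either forward or backward in time. The transition matrices $P_{s,t}$ are then doubly stochastic. Exchanging occupation variables at the marks defines the exclusion process $\eta_t\in\{0,1\}^{\mathbb Z^d}$.

Write $G_N(x)=G(x/N)$ and
$$\pi^N_t(G)=N^{-d}\sum_xG_N(x)\,\eta_{tN^2}(x).$$
A sequence of possibly random initial configurations has *profile* $\rho_0:\mathbb R^d\to[0,1]$ if $\pi_0^N(G)\to\int\rho_0G$ in probability for all $G\in C_c^\infty$. Let $S_t^\Sigma$ be the semigroup of Brownian motion with covariance $\Sigma\ge0$.

We say that the environment satisfies **HL($\Sigma$)** if, for every sequence of initial configurations with a profile $\rho_0$, every $T>0$ and every Schwartz function $G$,
$$\sup_{0\le t\le T}\Big|\pi_t^N(G)-\int\rho_0\,S^\Sigma_tG\Big|\longrightarrow0\quad\text{in probability.}$$
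This is the hydrodynamic limit in $D([0,T],\mathscr S')$ for the equation $\partial_t\rho=\frac12\nabla\cdot\Sigma\nabla\rho$; see [RSS, Remark 3.3]. Since $0\le\eta\le1$, it suffices to check it for $G\in C_c^\infty$.

### 1.2 Previous results

Redig, Saada and Sau [RSS, Theorem 3.2] proved HL($\Sigma$) for bounded nearest-neighbour conductances, assuming a nondegenerate invariance principle from arbitrary starting points. They derived that assumption from the invariance principle at the origin under uniform ellipticity.

Chiarini, Floreani and Sau [CFS] showed that, in a spatially ergodic environment, a quenched invariance principle from the origin already gives the semigroup convergence needed for hydrodynamics. They point out that their argument also covers time-dependent environments.

The reach of this approach is set by the available quenched invariance principles. For general ergodic dynamic nearest-neighbour conductances, the best ones I know are listed below. Here $T_e$ is the time an edge needs to accumulate unit conductance.

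| Reference | Dimension | Hypothesis |
|---|---|---|
| Andres–Chiarini–Deuschel–Slowik [ACDS] | $d\ge2$ | $a\in L^p$, $a^{-1}\in L^q$, $\frac1{p-1}+\frac1{(p-1)q}+\frac1q<\frac2d$, with refinements |
| Biskup–Rodriguez [BR] | $d\ge2$ | $a\le1$, $\mathbb E T_e^{4d+\varepsilon}<\infty$ |
| Biskup [Bi] | $d=1$ | $a,\ a^{-1}\in L^1$ |
| Biskup–Pan [BP] | $d=1$ | $a\le1$, $\mathbb ET_e^{3+\varepsilon}<\infty$ |

For *static* environments, Faggionato [Fa] proved hydrodynamics without lower bounds on the conductances, using elliptic homogenization. For continuum parabolic equations, Lau [La] treats degenerate coefficients under coarse-grained ellipticity and a concentration hypothesis.

### 1.3 New results

Let $\mathbb P$ be a law on environments that is stationary and ergodic under the joint shifts $\theta_{t,x}$, $(t,x)\in\mathbb R\times\mathbb Z^d$. Consider two conditions.

- **(M)** $\mathbb E\sum_z a_0(0,z)|z|^2<\infty$.
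- **(I)** Almost surely, the graph of pairs with $\int_{\mathbb R}a_t(x,y)\,dt>0$ connects $\mathbb Z^d$.

The *annealed* law is the law of $X$ started from $(0,0)$, averaged over $\mathbb P$.

**Theorem 1.** *Assume (M) and (I). The following are equivalent.*

1. *There is a deterministic positive definite $\Sigma$ such that almost every environment satisfies* HL($\Sigma$).
2. *There is no $p\neq0$ for which $p\cdot X_{N^2}/N\to0$ in annealed probability.*

*In this case $X_{N^2}/N$ converges to $\mathcal N(0,\Sigma)$ under the annealed law.*

*If $d=1$, or if $\mathbb P$ is invariant under coordinate permutations and reflections, then (M) and (I) alone imply* HL($\sigma^2 I$) *almost surely, for a deterministic $\sigma\ge0$.*

**Corollary 2.** *Assume (M). Each of the following implies* HL($\Sigma$) *almost surely, with $\Sigma$ deterministic and positive definite.*

- **(a)** *$\mathbb E[a_0(0,e_i)^{-1}]<\infty$ for $i=1,\dots,d$.*
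- **(b)** *$\mathbb E[(1+\bar a_0(0)+\bar a_0(e_i))\,T_i^2]<\infty$ for $i=1,\dots,d$, where $T_i=\inf\{t:\int_{-t}^0a_s(0,e_i)\,ds\ge1\}$.*
- **(c)** *$d\ge2$, the conductances are nearest-neighbour, the edge processes $(a_t(e))_{t\in\mathbb R}$ have finite range of dependence in space, and $\int_{\mathbb R} a_t(e)\,dt>0$ almost surely for each edge.*

Part (a) replaces the dimension-dependent moment conditions by first moments. Its negative moment cannot be lowered: in a static layered environment with $\mathbb E[a^{-1}]=\infty$, one coordinate is a one-dimensional walk of zero diffusivity [DFGW].

For bounded nearest-neighbour conductances, (b) replaces the exponents $4d+\varepsilon$ and $3+\varepsilon$ by $2$. Part (c) includes dynamical percolation with independent edges and arbitrary stationary on/off dynamics in which each edge is sometimes open, with no moment condition on $T_e$.

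We also characterize the hydrodynamic limit for deterministic environments.

**Theorem 3.** *Consider an admissible environment such that, for every $R$, there is $C_R$ with*
$$\limsup_{N\to\infty}N^{-d-2}\int_{sN^2}^{tN^2}\sum_{|x|\le RN}\sum_z a_r(x,x+z)|z|^2\,dr\le C_R(t-s),\qquad 0\le s<t.\tag{B}$$
*For any $\Sigma\ge0$, the property* HL($\Sigma$) *is equivalent to each of the following.*

- **(C)** *$N^{-d}\sum_x|P_{0,tN^2}G_N(x)-S_t^\Sigma G(x/N)|\to0$ for all $t\ge0$ and $G\in C_c^\infty$.*
- **(W)** *For deterministic initial configurations with a profile $\rho_0$, $E\pi^N_t(G)\to\int\rho_0S_t^\Sigma G$ for all $t\ge0$ and $G\in C_c^\infty$.*

*Moreover, (B) alone implies that for $G\in C_c^\infty$ and $T,\delta>0$, uniformly over deterministic initial configurations,*
$$P\Big(\sup_{t\le T}|\pi^N_t(G)-E\pi_t^N(G)|>\delta\Big)\le Ce^{-cN^d}.\tag{1}$$

Theorem 3 contains [RSS, Theorem 3.2]. Indeed, the invariance principle assumed there gives locally uniform convergence of the semigroups. For $G\ge0$, conservation of mass and Scheffé's argument then give (C), and general $G$ follows by linearity.

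We do not claim a quenched invariance principle from a fixed starting point. We also do not identify a limit when the walk is subdiffusive in some directions but not in others.

### 1.4 Method and credits

The reduction of exclusion to one particle goes back to Nagy [Na]; see also [Fa, RSS]. The exponential bound in Section 2 is a time-dependent form of Liggett's comparison inequality [Li, Chapter VIII].

In Section 3 we define a matrix $b$ by a Hilbert space projection. It is related to the coarse-grained quantities of [ABM, La]. A two-scale argument in the spirit of [ZP, Fa] shows that directions in $\ker b$ are subdiffusive.

Section 4 is the main new step. If $b$ is positive definite, we prove that the associated caloric coordinate is asymptotically linear. The usual proof applies the ergodic theorem to its gradient, which here is not known to be integrable. We instead derive an approximate constant-coefficient equation for the measure carried by its graph. We analyse this equation using the positivity argument of Allard [Al] and De Philippis–Rindler [DR], and velocity averaging [GLPS]. A comparison of densities at different scales then identifies the slope.

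Section 5 concludes by the method of oscillating test functions [MT].

### 1.5 Conventions and standard tools

An unadorned $\|\cdot\|$ is the supremum norm. In sums over $(x,z)$ we abbreviate $a_t(x,x+z)$ to $a$. A function is *caloric* if it is locally absolutely continuous in time and satisfies $\partial_tu+A_tu=0$.

Suppose $\partial_tu=\pm A_tu$, and put $e_u(t,x)=\sum_za|\nabla_zu(t,x)|$. For any interval $J\ni t$,
$$|u(t,y)-u(t,x)|\le\Big(1+\frac1{\int_Ja_s(x,y)\,ds}\Big)\int_J\big(e_u(s,x)+e_u(s,y)\big)\,ds.\tag{2}$$
To see this, compare the increments at times $t$ and $s$, then average against $a_s(x,y)\,ds$. Time averaging of this kind appears in [MO, BR].

We use the following form of the Mihlin–Hörmander theorem [FR, St]. Suppose a Fourier multiplier $h(\sigma,k)$ on $\mathbb R\times\mathbb R^d$ satisfies one of the two families of bounds
$$|\partial_\sigma^j\partial_k^\alpha h|\le C_{j,\alpha}(|\sigma|+|k|)^{-j-|\alpha|},\qquad |\partial_\sigma^j\partial_k^\alpha h|\le C_{j,\alpha}(|\sigma|^{1/2}+|k|)^{-2j-|\alpha|}.$$
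Then $h(D)$ is bounded on $L^p$ for $1<p<\infty$ and maps $L^1$ to $L^{1,\infty}$. Its norms are bounded linearly by finitely many of the constants.

## 2. Proof of Theorem 3

**Concentration.** Let $g$ have finite support and $|g|\le1$. Set $u(s,\cdot)=P_{s,t}e^g$. For finitely many particles, $M_s=\prod_{x\in\eta_s}u(s,x)$ is bounded and has drift
$$-M_s\sum_{\{x,y\}\subset\eta_s}a_s(x,y)\Big(\frac{u(s,y)}{u(s,x)}+\frac{u(s,x)}{u(s,y)}-2\Big)\le0.$$
Using $e^g\le1+g+g^2$ and double stochasticity, we get
$$Ee^{\sum g\eta_t}\le\prod_{x\in\eta_0}P_{0,t}e^g(x)\le\exp\Big(E\sum g\eta_t+\sum g^2\Big).$$
This extends to infinite configurations by dominated convergence. Taking $g=\pm cG_N$ with $c$ small proves (1) at each single time, uniformly in that time.

By (B), the marks touching $\operatorname{supp}G_N$ during $[0,TN^2]$ have total intensity $O(N^{d+2})$. Divide this interval into $O(N^{d+2})$ pieces, each of intensity at most $1$.

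Each mark changes $\pi^N(G)$ by at most $2\|G\|N^{-d}$. Hence on each piece the mean oscillates by $O(N^{-d})$. By the Poisson tail bound, $\pi^N(G)$ oscillates there by more than $\delta/3$ with probability at most $Ce^{-cN^d}$. A union bound proves (1).

**Energy.** The mean $m(t,x)=E\eta_t(x)\in[0,1]$ solves $\partial_tm=A_tm$. For $\varphi\in C_c^\infty(\mathbb R^d)$, summation by parts and Young's inequality give
$$\frac d{dt}\sum_x\varphi_N^2m^2=-\sum_{x,z}a\,\nabla_z(\varphi_N^2m)\nabla_zm\le-\frac12\sum_{x,z}a\,\varphi_N(x)^2(\nabla_zm)^2+2\sum_{x,z}a(\nabla_z\varphi_N)^2.$$
By (B), uniformly in the initial configuration,
$$N^{-d}\int_0^{TN^2}\sum_{|x|\le RN}\sum_za(\nabla_zm)^2\,dt\le C_{R,T}.\tag{3}$$
Since $\frac d{dt}\sum G_Nm=-\frac12\sum a\nabla_zG_N\nabla_zm$, it follows that for $s<t\le T$,
$$|E\pi^N_t(G)-E\pi_s^N(G)|^2\le CN^{-d}\int_{sN^2}^{tN^2}\sum_{x,z}a(\nabla_zG_N)^2\,dr.\tag{4}$$
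Applying (B) on a finite time grid shows that the means are asymptotically equicontinuous.

**(W) is equivalent to HL.** By (1) and (4), (W) gives the hydrodynamic limit for deterministic initial configurations. For random ones, there are sets of configurations of probability tending to one such that every sequence chosen from these sets has profile $\rho_0$. This follows from metrizability of vague convergence. Conditioning on the initial configuration gives HL($\Sigma$). The converse follows by bounded convergence.

**(W) is equivalent to (C).** Put $f_N=P_{0,tN^2}G_N-(S_t^\Sigma G)_N$. Property (W) says that $N^{-d}\sum\eta_0f_N\to0$ for every deterministic sequence with a profile. This follows from (C).

Conversely, take $\eta_0=\mathbf 1_{\{\pm f_N>0\}}$. Every subsequence has a further subsequence with a profile, and that subsequence can be completed to a full sequence with the same profile. Thus (W) gives $N^{-d}\sum f_N^\pm\to0$, which is (C). ∎

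## 3. The matrix $b$

From now on assume (M) and (I). Let $\Omega$ be the space of symmetric families of nonnegative $L^1_{\rm loc}(\mathbb R)$ functions. By Lebesgue differentiation, choose a measurable $a(\omega,z)$ with $a_t(x,x+z)=a(\theta_{t,x}\omega,z)$ for almost every $t$. For a function $F$ on $\Omega$, write $F(t,x)=F(\theta_{t,x}\omega)$.

Let $\nu_N=N^{-d-2}\,dt\otimes(\text{counting measure})$. A *window* is the set of $(t,x)$ for which $(t/N^2,x/N)$ lies in a fixed compact set.

The multiparameter ergodic theorem [Kr, §6.2] says that for $F\in L^1(\mathbb P)$, almost surely,
$$\int F(t,x)\,\varphi(t/N^2,x/N)\,d\nu_N\to\mathbb EF\int\varphi\tag{5}$$
for all compactly supported Riemann integrable $\varphi$. Applying it to $|F|\mathbf 1_{\{|F|>M\}}$ gives
$$\int_{E_N}|F|\,d\nu_N\to0\quad\text{if the sets }E_N\text{ lie in a window and }\nu_N(E_N)\to0.\tag{6}$$
We will use these statements for only countably many $F$. In particular, (B) holds almost surely.

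Almost every environment is also admissible. For the walk killed at explosion, the column sums of $P_{0,s}$ are at most $1$, because distinct paths do not merge. By stationarity,
$$\mathbb E\sum_yP_{0,s}(0,y)\bar a_s(y)=\mathbb E\Big[\bar a_s(0)\sum_yP_{0,s}(-y,0)\Big]\le\mathbb E\bar a_0(0).$$
So the expected number of jumps in a bounded time interval is finite. The same holds backward in time, and from every site and rational time. Other starting times reduce to rational ones, since the walk waits a positive time before jumping.

### 3.1 Stationary caloric gradients

Let $\mathcal L$ be the Hilbert space of fields $\xi(\omega,z)$ with inner product $\langle\xi,\xi'\rangle=\mathbb E\sum_za\xi\xi'$. For any function $g(t,x,z)$, put $\operatorname{div}_ag(t,x)=\sum_zag(t,x,z)$.

For a closed path $\ell=(x_0,\dots,x_n=x_0)$ and times $\mathbf s=(s_1,\dots,s_n)$, with $s_{n+1}=s_1$, define the circulation
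$$\mathrm{Circ}(\ell,\mathbf s;g)=\sum_{i=1}^n\Big[g(s_i,x_{i-1},x_i-x_{i-1})-\int_{s_i}^{s_{i+1}}\operatorname{div}_ag(r,x_i)\,dr\Big].$$
It telescopes to zero if $g=\nabla u$ and $u$ is caloric on a time interval containing all the $s_i$.

Let $h(\omega,\mathbf s)$ be bounded, measurable and supported in $\mathbf s\in[-M,M]^n$. Then
$$\int h(\omega,\mathbf s)\prod_i\big(1\wedge a_{s_i}(x_{i-1},x_i)\big)\,\mathrm{Circ}(\ell,\mathbf s;g)\,d\mathbf s=\int\sum_{y,z}k(\omega;r,y,z)\,a_r(y,y+z)\,g(r,y,z)\,dr.\tag{7}$$
Here $k$ is bounded, independent of $g$, and zero unless $|r|\le M$ and $y\in\ell$. Call
$$F(\omega,z)=\int\sum_yk(\theta_{-r,-y}\omega;r,y,z)\,dr$$
a *test field*. For $\xi\in\mathcal L$, stationarity shows that $\langle F,\xi\rangle$ is the expectation of (7) with $g(t,x,z)=\xi(\theta_{t,x}\omega,z)$.

Let $\mathcal H$ be the orthogonal complement of all test fields.

**Lemma 4.** *For $\xi\in\mathcal H$ there is, on a shift-invariant set of full measure, a unique function $v$ with $v(0,0)=0$, $\partial_tv=-\operatorname{div}_a\xi$, and $\nabla_zv(t,x)=\xi(t,x,z)$ for almost every $t$ with $a_t(x,x+z)>0$. It is caloric and measurable, and*
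$$v(\omega;t+s,x+y)-v(\omega;t,x)=v(\theta_{t,x}\omega;s,y).\tag{8}$$

*Proof.* Note that $\operatorname{div}_a\xi\in L^1(\mathbb P)$. Take $h$ to be the sign of the circulation. This shows that, almost surely, all circulations of $\xi$ vanish for almost all $\mathbf s$ at which the conductances involved are positive. Put
$$I_s(x,y)=\xi(s,x,y-x)+\int_0^s\big(\operatorname{div}_a\xi(r,y)-\operatorname{div}_a\xi(r,x)\big)\,dr.$$
The circulation equals $\sum_iI_{s_i}(x_{i-1},x_i)$.

Paths of length two show that $I_s(x,y)$ is antisymmetric and almost everywhere constant on $\{s:a_s(x,y)>0\}$. The other paths, together with (I), show that these constants are the increments of a unique function $v(0,\cdot)$ vanishing at $0$. Set
$$v(t,x)=v(0,x)-\int_0^t\operatorname{div}_a\xi(r,x)\,dr.$$
This function has the required properties, and uniqueness gives (8). ∎

Let $\xi_i$ be the orthogonal projection onto $\mathcal H$ of the field $(\omega,z)\mapsto z_i$. From now on $\xi=(\xi_1,\dots,\xi_d)$, and $v$ is the corresponding $\mathbb R^d$-valued caloric function. Define
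$$b_{ij}=\langle\xi_i,\xi_j\rangle=\langle\xi_i,z_j\rangle.\tag{9}$$

### 3.2 The kernel of $b$

**Lemma 5.** *For $G\in C_c^\infty(\mathbb R^d)$ and $T>0$, almost surely,*
$$\limsup_{N\to\infty}\Lambda_N\le T\int\nabla G\cdot b\nabla G,\qquad \Lambda_N:=N^{-d}\sum_xE_x|G_N(X_{TN^2})-G_N(x)|^2.$$

*Proof.* In this proof, time integrals run over $[0,TN^2]$. Set
$$u(t,\cdot)=P_{t,TN^2}G_N,\qquad \mathcal E(f,g)=N^2\int\sum_za\nabla_zf\nabla_zg\,d\nu_N.$$
Double stochasticity and the backward equation give
$$\Lambda_N=2N^{-d}\sum_xG_N(x)\big(G_N(x)-u(0,x)\big)=\mathcal E(G_N,u).$$
The variance formula for the martingale $u(t,X_t)$ gives
$$\mathcal E(u,u)=N^{-d}\sum_x\operatorname{Var}_xG_N(X_{TN^2})\le\Lambda_N\le C.$$

For $F\in\mathcal L$ and $\varphi\in C_c^\infty(\mathbb R^d)$, put
$$[F,\varphi]_N=\int\varphi(x/N)\sum_zaF(t,x,z)\,N\nabla_zu\,d\nu_N.$$
Use Taylor expansion for $|z|\le M$, and Cauchy–Schwarz, symmetry of $a$ and (5) for $|z|>M$. This gives
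$$\Lambda_N=\sum_i[z_i,\partial_iG]_N+o(1).$$

Suppose $F$ is a test field. After a change of variables, $[F,\varphi]_N$ is the $\nu_N(dt,dx)$-integral of the right side of (7), taken in the environment $\theta_{t,x}\omega$ with
$$g(r,y,z)=\mathbf 1_{[0,TN^2]}(t+r)\,\varphi\big(\tfrac{x+y}N\big)\,N\nabla_zu(t+r,x+y).$$
Replacing $\varphi((x+y)/N)$ by $\varphi(x/N)$ costs $O(1/N)$. After this replacement, (7) vanishes for $M\le t\le TN^2-M$, because $u$ is caloric. The remaining times contribute $o(1)$, by Cauchy–Schwarz and (6). Thus $[F,\varphi]_N\to0$.

For any $F\in\mathcal L$, Cauchy–Schwarz and (5) give $\limsup|[F,\varphi]_N|\le C\langle F,F\rangle^{1/2}$. Since $z_i-\xi_i$ lies in the closed span of the test fields, we may replace $z_i$ by $\xi_i$. A last application of Cauchy–Schwarz yields
$$\Lambda_N\le\Big(T\int\nabla G\cdot b\nabla G\Big)^{1/2}\Lambda_N^{1/2}+o(1).\qquad∎$$

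**Lemma 6.** *If $bp=0$, then $p\cdot X_{TN^2}/N\to0$ in annealed probability for every $T>0$. If $b=0$, then* HL($0$) *holds almost surely.*

*Proof.* Apply Lemma 5 to the real and imaginary parts of $G(y)=\chi(y/R)e^{ip\cdot y}$, where $0\le\chi\in C_c^\infty$ is nonzero. Since $bp=0$, the upper bound is $O(R^{d-2})$. Also,
$$|G(y+h)-G(y)|\ge\tfrac12\chi(y/R)\,|e^{ip\cdot h}-1|.$$
The variables $\Lambda_N$ are uniformly bounded, so we may take expectations. By stationarity,
$$\limsup_NE^{\rm ann}\big|e^{ip\cdot X_{TN^2}/N}-1\big|^2\le CR^{-2}.$$
Let $R\to\infty$, and apply the result to all multiples of $p$.

If $b=0$, Lemma 5 gives $N^{-d}\sum_x|P_{0,TN^2}G_N-G_N|^2\to0$. For $G\ge0$, conservation of mass upgrades this to (C). Density and (4) allow a single null set for all $G$ and $T$. Now apply Theorem 3. ∎

## 4. The caloric coordinate is asymptotically linear

Throughout this section $b$ is positive definite. Put
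$$v_N(\tau,y)=N^{-1}v(N^2\tau,\lfloor Ny\rfloor).$$

**Proposition 7.** *There is a deterministic invertible matrix $L$ such that, almost surely, $v_N(\tau,y)\to Ly$ locally in measure on $\mathbb R^{1+d}$.*

Let $Q(\zeta,r)$ denote the open balls for the parabolic metric $\max(|\tau|^{1/2},|y|)$, and write $Q_r=Q(0,r)$. Fix an even smooth probability density $\kappa$ supported in $Q_1$, and set $\kappa_r(\tau,y)=r^{-d-2}\kappa(\tau/r^2,y/r)$. The oscillations
$$O_k=\sup\{|v(s,y)|:(s,y)\in Q_k,\ y\in\mathbb Z^d\}$$
are finite almost surely. We need no moments of them.

Let
$$\mathcal M=\{L:Lb+bL^{\mathsf T}=2b\},\qquad \beta_0=\frac{\lambda_{\min}(b)}{2\lambda_{\max}(b)}.$$
Call a matrix $B$ *small* if its operator norm is at most $\beta_0$. For $L\in\mathcal M$ and small $B$,
$$k\cdot(L+B)bk\ge\tfrac12\lambda_{\min}(b)|k|^2.\tag{10}$$
Hence $\det(L+B)>0$, and $(L+B)^{-1}$ has operator norm at most $1/\beta_0$.

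### 4.1 An approximate equation for the graph

Define
$$\Xi_N(t,x)=\Big(\frac t{N^2},\frac xN,\frac{v(t,x)}N\Big),\qquad \mathcal P=\partial_\tau+\frac12\sum_{i,j}b_{ij}\,\partial_{w_i}(\partial_{y_j}+\partial_{w_j}).$$

**Lemma 8.** *For $R,\varepsilon>0$ there is a deterministic $C$ such that, almost surely, the following holds for all large $N$. If $\Psi(\tau,y,w)$ is smooth, is bounded together with its derivatives, and vanishes for $(\tau,y)\notin Q_R$, then*
$$\Big|\int(\mathcal P\Psi)\circ\Xi_N\,d\nu_N\Big|\le\varepsilon\|\Theta\|+C\big(N^{-1}\|\nabla_{y,w}\Theta\|+N^{-2}\|\partial_\tau\Theta\|\big),\qquad\Theta=\nabla_{y,w}\nabla_w\Psi.$$

*Proof.* Integrate $\frac d{dt}\sum_x\Psi(\Xi_N(t,x))$ in time. Using $\partial_tv=-\sum_za\xi$ and summing by parts, we get
$$0=\int\Big\{\partial_\tau\Psi(\Xi_N(t,x))+\frac N2\sum_za\,\xi\cdot\big[\nabla_w\Psi(\Xi_N(t,x+z))-\nabla_w\Psi(\Xi_N(t,x))\big]\Big\}d\nu_N.\tag{11}$$

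Consider the terms with $|z|+|\xi|>M$. They are symmetric in the two endpoints and vanish unless one endpoint lies in the window. By (5), they contribute at most $\frac\varepsilon4\|\Theta\|$ once $M$, and then $N$, is large.

In the other terms, expand the bracket to first order, with total error $C_MN^{-1}\|\nabla_{y,w}\Theta\|$. The entries of $\Theta$ then carry the integrable stationary coefficients
$$\tfrac12\sum_za\,\xi_iz_j\mathbf 1_{\{|z|+|\xi|\le M\}},\qquad \tfrac12\sum_za\,\xi_i\xi_j\mathbf 1_{\{|z|+|\xi|\le M\}}.$$
By (9), both means tend to $b_{ij}/2$ as $M\to\infty$. It remains to replace each such coefficient $F$ by $\mathbb EF$.

Let $F_k$ be the average of $F(s,y)$ over $Q_k\cap(\mathbb R\times\mathbb Z^d)$. Choose $k$ so that $\mathbb E|F_k-\mathbb EF|$ is small. By (5), replacing $F_k$ by $\mathbb EF$ costs a small multiple of $\|\Theta\|$.

Moreover, $\int(F_k-F)\,\Theta\circ\Xi_N\,d\nu_N$ is an average over $(s,y)\in Q_k$ of
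$$\int F(t,x)\big[\Theta(\Xi_N(t-s,x-y))-\Theta(\Xi_N(t,x))\big]\,d\nu_N.$$
Where $O_k(t,x)\le M'$, identity (8) bounds the bracket by
$$(k+M')N^{-1}\|\nabla_{y,w}\Theta\|+k^2N^{-2}\|\partial_\tau\Theta\|.$$
Elsewhere it is at most $2\|\Theta\|$. Choose $M'$ so that $\mathbb E[|F|\mathbf 1_{\{O_k>M'\}}]$ is small, and use (5). ∎

### 4.2 Microscopic density is bounded by macroscopic density

The next lemma is a parabolic version of the positivity argument of [Al, DR]. In it, $\nabla$ is the spatial gradient.

**Lemma 9.** *Fix a positive definite matrix $q$ and $C_0,\delta>0$. There are $\varepsilon,r\in(0,1)$ with the following property. Suppose $\rho\ge0$, $\|\rho\|_{L^1(\mathbb R^{1+d})}\le C_0$, and*
$$\Big|\int\rho\,(\partial_\tau+q:\nabla^2)\psi\Big|\le C_0(\|\psi\|+\|\nabla\psi\|)+\varepsilon\|\nabla^2\psi\|\quad\text{for all }\psi\in C_c^\infty.\tag{12}$$
*Then $\|\rho-\rho*\kappa_r\|_1\le\delta$.*

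*Proof.* By Hahn–Banach,
$$(1+\partial_\tau-q:\nabla^2)\rho=\alpha_0+\nabla\cdot\alpha_1+\nabla^2:\beta,$$
where $\alpha_0,\alpha_1$ are measures of total variation at most $C$, and $\beta$ is a measure of total variation at most $C\varepsilon$. Mollification preserves these bounds, and the conclusion passes to $L^1$ limits. We may therefore assume that all terms are smooth.

Let $\Gamma$ be the fundamental solution of the operator on the left. It is a heat kernel multiplied by $e^{-\tau}\mathbf 1_{\{\tau>0\}}$, and $\Gamma,\nabla\Gamma\in L^1$. Write
$$\rho=S+Z,\qquad S=\Gamma*\alpha_0+\nabla\Gamma*\alpha_1,\qquad Z=\nabla^2:(\Gamma*\beta).$$
Then $Z\in L^1$. Its Fourier transform vanishes at the origin, so $\int Z=0$.

Partition $\mathbb R^{1+d}$ into unit cubes $\square$, and fix $\gamma>0$. Approximate $\Gamma$ and $\nabla\Gamma$ in $L^1$ by smooth compactly supported kernels. This gives $S=S_1+S_2$ with
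$$\|S_2\|_1\le\gamma,\qquad\sum_\square\sup_\square|S_1|\le C_\gamma,\qquad\|S_1-S_1*\kappa_r\|_1\le C_\gamma r.$$

The map $\beta\mapsto Z$ has multiplier $-k\otimes k/(1+i\sigma+k\cdot qk)$, so it is of weak type $(1,1)$. Its kernel decays exponentially outside the unit ball. Splitting $\beta$ into its parts inside and outside $3\square$ gives
$$\sum_\square\|Z\|_{L^{1,\infty}(\square)}\le C\varepsilon.$$

Since $\rho\ge0$, we have $Z^-\le|Z|^{1/2}|S_1|^{1/2}+|S_2|$. Also $\int_\square|Z|^{1/2}\le2\|Z\|_{L^{1,\infty}(\square)}^{1/2}$. Cauchy–Schwarz over the cubes yields
$$\|Z\|_1=2\|Z^-\|_1\le C_\gamma\sqrt\varepsilon+2\gamma.$$
Thus $\|\rho-\rho*\kappa_r\|_1\le6\gamma+C_\gamma(\sqrt\varepsilon+r)$. Choose $\gamma$ first, then $\varepsilon$ and $r$. ∎

Fix $\varphi_0\in C_c^\infty(Q_3)$ with $0\le\varphi_0\le1$ and $\varphi_0=1$ on $Q_2$. For small $B$, let $\mu_N^B$ be the image of $\varphi_0(t/N^2,x/N)\,\nu_N$ under
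$$(t,x)\mapsto\Big(\frac t{N^2},\frac{v(t,x)+Bx}N\Big).$$

**Lemma 10.** *Fix a small $B$ and $\gamma,\delta>0$. There are deterministic $K\in\mathbb N$ and $r\in(0,1)$ such that, almost surely, for all large $N$ and all $\lambda\ge\|\mu^B_N*\kappa_r\|$, the set*
$$E=\big\{\zeta:\ \mu_N^B(Q(\zeta,n/N))\ge(1+\gamma)\lambda\,|Q_{(n+K)/N}|\text{ for some integer }n\ge K\big\}$$
*satisfies $\mu_N^B(E)\le\delta$.*

*Proof.* Let $q$ be the symmetric part of $\frac12(I+B)b$, which is positive definite by (10). Put $\rho=\mu_N^B*\kappa_{K/N}$. For $\psi\in C_c^\infty$, apply Lemma 8 to
$$\Psi(\tau,y,w)=\varphi_0(\tau,y)\,\tilde\psi(\tau,w+By),\qquad\tilde\psi=\psi*\kappa_{K/N}.$$
We have
$$\mathcal P\Psi=\varphi_0\,(\partial_\tau+q:\nabla^2)\tilde\psi+O(\|\psi\|+\|\nabla\psi\|)\mathbf 1_{Q_3}.$$
For $N\ge K$,
$$\|\Theta\|+K\big(N^{-1}\|\nabla_{y,w}\Theta\|+N^{-2}\|\partial_\tau\Theta\|\big)\le C(\|\nabla\psi\|+\|\nabla^2\psi\|).$$
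Hence $\rho$ satisfies (12), with a fixed $C_0$ and any prescribed $\varepsilon$, provided $K$ and then $N$ are large. By Lemma 9 we can arrange
$$\|\rho-\rho*\kappa_r\|_1\le\delta':=\frac{\delta}{1+5^{d+2}/\gamma}.$$
Since $\rho*\kappa_r\le\lambda$, this gives $\int_U\rho\le\lambda|U|+\delta'$ for every measurable $U$.

Each $\zeta\in E$ is the centre of a ball $Q=Q(\zeta,(n+K)/N)$ with $\int_Q\rho\ge(1+\gamma)\lambda|Q|$. These balls have bounded radii. By Vitali's lemma, there are disjoint ones $Q^j$ whose fivefold enlargements cover them all. Let $U$ be the union of the enlargements.

Disjointness gives $\gamma\lambda\sum_j|Q^j|\le\delta'$. Since $U$ contains the $K/N$-neighbourhood of $E$,
$$\mu_N^B(E)\le\int_U\rho\le5^{d+2}\delta'/\gamma+\delta'=\delta.\qquad∎$$

**Lemma 11.** *Almost surely there are vectors $w_N$ such that*
$$\liminf_N\big|\{(\tau,y)\in Q_4:|v_N(\tau,y)-w_N|\le1\}\big|>0.$$

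*Proof.* Apply Lemma 10 with $B=0$, $\gamma=1$ and $\delta=|Q_1|/4$. By continuity of $v$ in time, there is $h\in(0,1)$ such that the event $\{\sup_{|s|\le h}|v(s,0)|<1\}$ has probability at least $1/2$. Put $\lambda=h/|Q_{2K}|$.

Suppose $(t/N^2,x/N)\in Q_1$ and $\theta_{t,x}\omega$ lies in this event. The image $\zeta$ of $(t,x)$ then satisfies
$$\mu_N^0(Q(\zeta,K/N))\ge2hN^{-d-2}=2\lambda|Q_{2K/N}|.$$
By (5), these points have mass at least $|Q_1|/2-o(1)$, which exceeds $\delta$. Lemma 10 therefore forces $\|\mu_N^0*\kappa_r\|>\lambda$ for all large $N$.

So some ball of radius $r<1$ has $\mu_N^0$-mass at least $\lambda/\|\kappa_r\|$. Take $w_N$ to be the spatial part of its centre. ∎

### 4.3 Compactness and rigidity

Fix a typical environment and put $V_N=v_N-w_N$.

**Lemma 12.** *Every subsequence of $V_N$ has a further subsequence converging almost everywhere to a function with values in $\mathbb R^d\cup\{\infty\}$.*

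*Proof.* It suffices to prove that $\varphi\,\Phi(V_N)$ is precompact in $L^2$ for all $\varphi\in C_c^\infty(\mathbb R^{1+d})$ and $\Phi\in C_c^\infty(\mathbb R^d)$.

*Step 1: an equation for each Fourier mode.* Fix $p\in\mathbb R^d$ and put
$$f_N^p=\varphi\, e^{ip\cdot V_N},\qquad \mathcal D_p=\partial_\tau+\tfrac i2\,bp\cdot\nabla_y.$$
The symbol of $\mathcal D_p$ at frequency $\varsigma=(\sigma,k)$ is $s_p(\varsigma)=i\sigma-\frac12bp\cdot k$.

Let $f_{N,K}$ be the convolution of $\kappa_{K/N}$ with the measure $N^{-d}\sum_xf^p_N(\tau,x/N)\,d\tau\otimes\delta_{x/N}$. For $N\ge K\ge1$, these functions are uniformly bounded and supported in a fixed compact set. Since every $O_k$ is finite, (5) and a Riemann sum estimate give
$$\limsup_N\|f_{N,K}-f_N^p\|_2\le C/K.$$

Apply Lemma 8 to $\Psi=\varphi\,(\psi*\kappa_{K/N})\,e^{ip\cdot(w-w_N)}$, where $\psi=\psi(\tau,y)$. Now $\Theta$ involves at most one derivative of $\psi$. As in Lemma 10, for any $\varepsilon\in(0,1)$, all large $K$ and then all large $N$,
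$$\Big|\int f_{N,K}\,\mathcal D_p\psi\Big|\le C\|\psi\|+\varepsilon\|\nabla_y\psi\|,$$
with $C$ independent of $\varepsilon$ and $K$. Thus $\mathcal D_pf_{N,K}=\alpha+\nabla_y\cdot\beta$, for measures $\alpha$ and $\beta$ of total variation at most $C$ and $C\varepsilon$ respectively.

*Step 2: frequencies at which $\mathcal D_p$ is elliptic.* Fix $\gamma\in(0,1/2)$. Let
$$h(\varsigma)=h_0(\varsigma/|\varsigma|)\,\chi(|\varsigma|/M).$$
Here $h_0$ is smooth on the unit sphere, equals $1$ where $|s_p|\ge\gamma$, and vanishes where $|s_p|\le\gamma/2$. The smooth function $\chi$ vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$.

The Mihlin constants of $h/s_p$ are $O(1/M)$. Those of $h$ and $hk/s_p$ are $O(1)$. Hence, mollifying the measures and passing to the limit,
$$\|h(D)f_{N,K}\|_{L^{1,\infty}}\le C(M^{-1}+\varepsilon),\qquad\|h(D)f_{N,K}\|_4\le C.$$
Interpolation bounds the $L^2$ norm by $C(M^{-1}+\varepsilon)^{1/3}$. Consequently,
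$$\lim_{M\to\infty}\limsup_N\int_{\{|\varsigma|\ge M,\ |s_p(\varsigma)|\ge\gamma|\varsigma|\}}|\widehat{f_N^p}|^2=0.\tag{13}$$

*Step 3: averaging in $p$.* Write $\Phi(w)=\int\check\Phi(p)e^{ip\cdot w}dp$, so that $\varphi\Phi(V_N)=\int\check\Phi(p)f_N^p\,dp$.

For a unit vector $\varsigma$, the set $\{p:|s_p(\varsigma)|<\gamma\}$ is empty unless $|k|\ge1/2$. In that case it lies in a slab of width $C\gamma$, because $b$ is invertible. Cauchy–Schwarz in $p$ gives
$$\Big\|\int\check\Phi(p)\,\mathbf 1_{\{|s_p(\varsigma)|<\gamma|\varsigma|\}}\,\widehat{f_N^p}(\varsigma)\,dp\Big\|_{L^2(d\varsigma)}^2\le C\gamma\int|\check\Phi(p)|\,\|f_N^p\|_2^2\,dp\le C\gamma,$$
with $C$ independent of $\gamma$ and $N$.

For the complementary frequencies, use (13), Minkowski's inequality and dominated convergence in $p$. Letting $\gamma\to0$ gives
$$\lim_{M\to\infty}\limsup_N\int_{|\varsigma|\ge M}\big|\widehat{\varphi\Phi(V_N)}\big|^2=0.$$
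The functions $\varphi\Phi(V_N)$ are bounded and have a common compact support, so they are precompact in $L^2$. ∎

**Lemma 13.** *Every limit in Lemma 12 has the form $V(\tau,y)=Ly+c$, with $L\in\mathcal M$ and $c\in\mathbb R^d$.*

*Proof.* Lemma 8 gives
$$\int_{\{V\ne\infty\}}(\mathcal P\Psi)(\tau,y,V)\,d\tau\,dy=0$$
for compactly supported $\Psi$. By a cutoff in $w$ and dominated convergence, we may take $\Psi=\psi(\tau,y)e^{ip\cdot(w-y)}$. For this choice $\mathcal P\Psi=e^{ip\cdot(w-y)}\mathcal D_p\psi$. Therefore
$$\mathcal D_pg_p=0,\qquad g_p=\mathbf 1_{\{V\neq\infty\}}\,e^{ip\cdot(V-y)}.$$

For $p\ne0$, this is the Cauchy–Riemann equation in the planes spanned by the time axis and $bp$. Apply Liouville's theorem to mollifications of the bounded function $g_p$. It follows that $g_p$ is invariant under translations in time and along $bp$.

In particular, $|g_p|=\mathbf 1_{\{V\ne\infty\}}$ is invariant under all translations. By Lemma 11 it equals $1$ almost everywhere. Thus $W=V-y$ is finite and independent of time.

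Invariance of $g_{sp}$ under translation by $bp$, for all rational $s\neq0$, gives $p\cdot(W(y+bp)-W(y))=0$ for almost every $y$. Hence $U(y)=W(by)$ satisfies
$$(U(y)-U(y'))\cdot(y-y')=0\quad\text{for almost every pair }(y,y').$$
Choose $d+1$ affinely independent typical values of $y'$ and subtract the resulting identities. This shows that $U$ is affine. Its linear part $H$ must then be antisymmetric. So $L=I+Hb^{-1}\in\mathcal M$. ∎

By Lemmas 12 and 13, there are $L_N\in\mathcal M$ and $c_N\in\mathbb R^d$ such that $v_N-L_Ny-c_N\to0$ locally in measure. The sequence $L_N$ is bounded, because each of its subsequences has a convergent further subsequence.

For $n=\lfloor N/2\rfloor$ and $s=N/n$, we have $v_N(\tau,y)=s^{-1}v_n(s^2\tau,sy)$. Hence $|c_N|\le\frac12|c_n|+o(1)$, which implies $c_N\to0$. We have proved that, almost surely,
$$v_N-L_Ny\to0\text{ locally in measure},\qquad L_N\in\mathcal M,\qquad\sup_N|L_N|<\infty.\tag{14}$$

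### 4.4 The slope converges

*Proof of Proposition 7.* Fix a small matrix $B$ with rational entries. Define the local density
$$D_n=|Q_1|^{-1}\,\nu_n\big\{(t,x):|t|<n^2,\ |x|<2n/\beta_0,\ |v(t,x)+Bx|<n\big\}.$$
By (10) and (14), almost surely
$$D_n-\frac1{\det(L_n+B)}\to0.\tag{15}$$
By (8), the same matrices $L_N$ satisfy (14) in every shifted environment. So $\bar D=\limsup_nD_n$ is shift-invariant, and therefore almost surely constant.

We claim that $D_n\to\bar D$. Otherwise, along a subsequence, $L_N\to L$ with $1/\det(L+B)<\bar D$. Choose positive rationals $\lambda,\gamma$ with
$$\frac1{\det(L+B)}<\lambda,\qquad(1+\gamma)^2\lambda<\bar D.$$
Take $K$ and $r$ from Lemma 10 with $\delta=|Q_1|/4$.

Along the subsequence, $\mu_N^B$ converges weakly to the image of $\varphi_0\,d\tau\,dy$ under $(\tau,y)\mapsto(\tau,(L+B)y)$. This measure has density at most $1/\det(L+B)$. The translates of $\kappa_r$ are uniformly bounded and uniformly Lipschitz, so $\|\mu_N^B*\kappa_r\|\le\lambda$ for large $N$ in the subsequence.

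Choose $n_0\ge K$ with $(1+K/n_0)^{d+2}\le1+\gamma$. By the definition of $\bar D$, there is $n_1$ such that
$$\mathcal G=\Big\{\max_{n_0\le n\le n_1}D_n>(1+\gamma)^2\lambda\Big\}$$
has probability at least $1/2$.

Let $N$ be large. Suppose $(t/N^2,x/N)\in Q_1$ and $\theta_{t,x}\omega\in\mathcal G$. By (8), the image $\zeta$ of $(t,x)$ satisfies, for some $n\in[n_0,n_1]$,
$$\mu_N^B(Q(\zeta,n/N))\ge D_n(\theta_{t,x}\omega)\,|Q_{n/N}|\ge(1+\gamma)\lambda\,|Q_{(n+K)/N}|.$$
By (5), these points have mass at least $|Q_1|/2-o(1)$. This contradicts Lemma 10 and proves the claim.

By (15), on a set of full measure, $\det(L_N+B)$ has a deterministic limit for every small rational $B$. Let $L$ and $L'$ be limit points of the slopes, possibly in different environments from this set. The polynomials $\det(L+B)$ and $\det(L'+B)$ then agree for all $B$.

Take $B=sH^{-1}$ and compare the coefficients of $s^{d-1}$. This gives $\operatorname{tr}(HL)=\operatorname{tr}(HL')$ for every invertible $H$, so $L=L'$. Thus $L_N$ converges to a deterministic $L\in\mathcal M$, which is invertible by (10). ∎

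## 5. Proof of Theorem 1

### 5.1 The heat equation when $b$ is positive definite

Set $\Sigma=L^{-1}b\,(L^{-1})^{\mathsf T}$. We verify (W) for a typical environment. Let $m=m^N$ be the mean density for any deterministic sequence of initial configurations with profile $\rho_0$.

**Step 1: averaging coefficients.** For each fixed $F\in L^1(\mathbb P)$ and every $\varphi\in C_c^\infty((0,\infty)\times\mathbb R^d)$, we claim that
$$\int(F-\mathbb EF)\,m\,\varphi(t/N^2,x/N)\,d\nu_N\to0.\tag{16}$$

By (3), the $\nu_N$-integral of $e_m$ over a window is $O(1/N)$. Hence, for fixed $s$, the difference $m(t+s,x)-m(t,x)$ tends to zero in $\nu_N$-measure on windows.

Fix $y\in\mathbb Z^d$. By (I), with probability tending to one as $M\to\infty$, the sites $0$ and $y$ are joined inside the ball of radius $M$ by edges with $\int_{-M}^Ma_s\,ds\ge1/M$. Applying (2) along such paths, together with (5), shows that $m(t,x+y)-m(t,x)\to0$ in the same sense.

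By (6), we may therefore replace $F$ in (16) by any fixed translate, and so by the average $F_k$ from Lemma 8. Since $\mathbb E|F_k-\mathbb EF|\to0$, (5) proves (16).

**Step 2: the test function.** Let $\psi\in C_c^\infty((0,\infty)\times\mathbb R^d)$. Choose $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ near the spatial projection of the support of $\psi(\tau,Ly)$. Put
$$U(t,x)=\psi\big(t/N^2,\,v(t,x)/N\big).$$
Integrating $\frac d{dt}\sum_x\chi_NmU$ and summing by parts gives
$$\int\chi_Nm\,N^2(\partial_t+A_t)U\,d\nu_N=\frac{N^2}2\int\sum_za\,\nabla_z\chi_N\,J\,d\nu_N,\tag{17}$$
where $J=U(t,x)m(t,x+z)-m(t,x)U(t,x+z)$.

We show that the right side tends to zero. Its summands are symmetric in the endpoints, so we may restrict $(t,x)$ to a window. After multiplication by $N^2$, each summand is bounded by
$$Ca|z|\,(N|\nabla_zm|+|\xi|).$$
For fixed $z$ and large $N$, a summand vanishes unless $|v(t,x')-Lx'|\ge cN$ for $x'=x$ or $x'=x+z$. By Proposition 7, this set has $\nu_N$-measure tending to zero. Cauchy–Schwarz, (3), (5) and (6) now handle $|z|\le M$. Condition (M) handles $|z|>M$.

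On the left side, $\partial_tv=-\sum_za\xi$ and Taylor's formula give
$$N^2(\partial_t+A_t)U=\Big(\partial_\tau\psi+\frac12\sum_za\,\xi\otimes\xi:\nabla^2\psi\Big)\Big(\frac t{N^2},\frac vN\Big)+O\Big(\sum_za|\xi|^2\min\Big(1,\frac{|\xi|}N\Big)\Big).$$
The remainder has vanishing integral over a window, by (5) and dominated convergence. Proposition 7 and (6) let us replace $v/N$ by $Lx/N$. Then (16) replaces $\sum_za\,\xi\otimes\xi$ by $b$. We conclude that
$$\int m\,\big(\partial_\tau\psi+\tfrac12b:\nabla^2\psi\big)\big(t/N^2,Lx/N\big)\,d\nu_N\to0.\tag{18}$$

**Step 3: identification of the limit.** By (4), every subsequence of the rescaled means has a further subsequence that converges weakly-* in space, locally uniformly in time. The limit is bounded, is weakly-* continuous in time, and starts from $\rho_0$.

By (18), the limit solves $\partial_\tau\rho=\frac12\Sigma:\nabla^2\rho$ in distributions. Bounded solutions of this Cauchy problem are unique, so $\rho_\tau=S_\tau^\Sigma\rho_0$. This proves (W), and Theorem 3 gives HL($\Sigma$).

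### 5.2 Conclusion

If statement 2 of Theorem 1 holds, then $b$ is positive definite by Lemma 6. Section 5.1 gives statement 1.

If statement 1 holds, then (C) holds almost surely. Test (C) against $H_N$, with $H\in C_c^\infty$, and take expectations. By stationarity,
$$E^{\rm ann}f(X_{N^2}/N)\to\int f\,d\mathcal N(0,\Sigma)\qquad\text{for }f(h)=\int H(y)G(y+h)\,dy.$$
Such functions are dense in $C_0(\mathbb R^d)$. This proves the annealed central limit theorem, and hence statement 2.

Finally, a coordinate symmetry $O$ that preserves $\mathbb P$ maps test fields to test fields. Thus $ObO^{\mathsf T}=b$. Under full coordinate symmetry, or when $d=1$, the matrix $b$ is therefore scalar.

If $b=0$, Lemma 6 gives HL($0$). Otherwise Section 5.1 applies, and $\Sigma$ is scalar by symmetry of the annealed law. ∎

## 6. Proof of Corollary 2

Each of the three hypotheses implies (I). It suffices to show that $b$ is positive definite. Suppose instead that $bp=0$ for some $p\ne0$.

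For $0\le t\le2N^2$, define
$$u(t,x)=\sum_yP_{t,2N^2}(x,y)\,e^{ip\cdot y/N}=e^{ip\cdot x/N}f_t(\theta_{0,x}\omega),\qquad f_t=u(t,0).$$
By Lemma 6 and stationarity, $\mathbb Ef_{\tau N^2}\to1$ for $\tau\in[0,1]$. Since $|f_t|\le1$, it follows that $f_{\tau N^2}\to1$ in $L^2(\mathbb P)$.

The backward equation and spatial stationarity of $|u|^2$ give
$$J_N:=\int_0^{2N^2}\mathbb E\sum_za|\nabla_zu(t,0)|^2\,dt=1-\mathbb E|f_0|^2\to0.\tag{19}$$

Call $\vartheta(\omega,z)$, $|z|=1$, a *flow* if it is real and square integrable, and
$$\vartheta(\omega,z)=-\vartheta(\theta_{0,z}\omega,-z),\qquad\sum_z\vartheta(\omega,z)=0.$$
For a flow, stationarity gives
$$\mathbb E\sum_z\vartheta(t,0,z)\nabla_zu(t,0)=\mathbb E\Big[f_t\sum_z\vartheta(t,0,z)\big(1-e^{-ip\cdot z/N}\big)\Big].$$
Consequently,
$$\liminf_N\frac1N\int_0^{N^2}\mathbb E\sum_{|z|=1}|\vartheta(t,0,z)|\,|\nabla_zu(t,0)|\,dt\ \ge\ \Big|\mathbb E\sum_{|z|=1}\vartheta(\omega,z)\,p\cdot z\Big|.\tag{20}$$
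In each case we find a flow for which the right side is positive and the left side is zero.

**(a)** Take $\vartheta=p\cdot z$. By Cauchy–Schwarz and the negative moment assumption, the expression on the left of (20) is at most $CJ_N^{1/2}$.

**(b)** Take the same flow, and fix $i$. For $t\le N^2$, apply (2) on the interval that starts at $t$ and on which $\{0,e_i\}$ accumulates unit conductance. Its length has the same law as $T_i$. When that length exceeds $N^2$, use $|u|\le1$ instead.

The set of starting times whose interval contains a given time $s$ has length $T_i\circ\theta_{s,0}$. Hence
$$\int_0^{N^2}\mathbb E|\nabla_{e_i}u(t,0)|\,dt\le2\int_0^{2N^2}\mathbb E\big[(T_i\circ\theta_{s,0})\,(e_u(s,0)+e_u(s,e_i))\big]ds+2N^2\,\mathbb P(T_i>N^2).$$
Since $e_u^2\le\bar a\sum_za|\nabla_zu|^2$, the right side is at most $CNJ_N^{1/2}+o(1)$. By (19), this is $o(N)$.

**(c)** Call a nearest-neighbour edge $\{x,y\}$ *good* if
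$$\int_0^Ma_s(x,y)\,ds\ge\frac1M\qquad\text{and}\qquad\int_0^M\big(\bar a_s(x)+\bar a_s(y)\big)\,ds\le M^2.$$
By stationarity and Markov's inequality, the probability of being good tends to $1$ as $M\to\infty$. The range of dependence does not depend on $M$.

A finitely dependent field with marginals sufficiently close to $1$ dominates supercritical Bernoulli percolation [LSS]. Fix $M$ large enough for this to apply. Averaging a monotone coupling over translations and taking a weak limit makes the coupling stationary.

Supercritical Bernoulli percolation in $d\ge2$ carries a stationary square-integrable flow on its open edges with $\mathbb E\sum_z\vartheta\,p\cdot z>0$. This flow is the gradient of the harmonic coordinate in direction $p$, and the positivity is the nondegeneracy of the effective diffusivity [DFGW, BB]. Taking its conditional expectation given the good edges yields a flow with the same mean, supported on good edges.

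If $\{0,z\}$ is good in the environment $\theta_{t,0}\omega$, then (2) and Cauchy–Schwarz give
$$|\nabla_zu(t,0)|^2\le C_M\int_t^{t+M}\sum_{x\in\{0,z\}}\sum_{z'}a_s(x,x+z')\,|\nabla_{z'}u(s,x)|^2\,ds.$$
So the expression on the left of (20) is again at most $CJ_N^{1/2}$.

In all three cases, (19) contradicts (20). Hence $b$ is positive definite, and Section 5.1 completes the proof. ∎

## References

- **[ABM]** S. Armstrong, A. Bordas, J.-C. Mourrat, Quantitative stochastic homogenization and regularity theory of parabolic equations, *Anal. PDE* 11 (2018).
- **[ACDS]** S. Andres, A. Chiarini, J.-D. Deuschel, M. Slowik, Quenched invariance principle for random walks with time-dependent ergodic degenerate weights, *Ann. Probab.* 46 (2018).
- **[Al]** W. K. Allard, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, *Proc. Sympos. Pure Math.* 44 (1986).
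- **[BB]** N. Berger, M. Biskup, Quenched invariance principle for simple random walk on percolation clusters, *Probab. Theory Related Fields* 137 (2007).
- **[Bi]** M. Biskup, An invariance principle for one-dimensional random walks among dynamical random conductances, arXiv:1809.05401.
- **[BP]** M. Biskup, M. Pan, An invariance principle for one-dimensional random walks in degenerate dynamical random environments, arXiv:2209.02246.
- **[BR]** M. Biskup, P.-F. Rodriguez, Limit theory for random walks in degenerate time-dependent random environments, arXiv:1703.02941.
- **[CFS]** A. Chiarini, S. Floreani, F. Sau, From quenched invariance principle to semigroup convergence with applications to exclusion processes, arXiv:2303.04127.
- **[DFGW]** A. De Masi, P. A. Ferrari, S. Goldstein, W. D. Wick, An invariance principle for reversible Markov processes. Applications to random motions in random environments, *J. Stat. Phys.* 55 (1989).
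- **[DR]** G. De Philippis, F. Rindler, On the structure of $\mathcal A$-free measures and applications, *Ann. of Math.* 184 (2016).
- **[Fa]** A. Faggionato, Hydrodynamic limit of simple exclusion processes in symmetric random environments via duality and homogenization, arXiv:2011.11361.
- **[FR]** E. B. Fabes, N. M. Rivière, Singular integrals with mixed homogeneity, *Studia Math.* 27 (1966).
- **[GLPS]** F. Golse, P.-L. Lions, B. Perthame, R. Sentis, Regularity of the moments of the solution of a transport equation, *J. Funct. Anal.* 76 (1988).
- **[Kr]** U. Krengel, *Ergodic Theorems*, de Gruyter, 1985.
- **[La]** A. Lau, Coarse-graining and quantitative stochastic homogenization of parabolic equations in high contrast, arXiv:2604.07528.
- **[Li]** T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.
- **[LSS]** T. M. Liggett, R. H. Schonmann, A. M. Stacey, Domination by product measures, *Ann. Probab.* 25 (1997).
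- **[MO]** J.-C. Mourrat, F. Otto, Anchored Nash inequalities and heat kernel bounds for static and dynamic degenerate environments, *J. Funct. Anal.* 270 (2016).
- **[MT]** F. Murat, L. Tartar, H-convergence, in *Topics in the Mathematical Modelling of Composite Materials*, Birkhäuser, 1997.
- **[Na]** K. Nagy, Symmetric random walk in random environment in one dimension, *Period. Math. Hungar.* 45 (2002).
- **[RSS]** F. Redig, E. Saada, F. Sau, Symmetric simple exclusion process in dynamic environment: hydrodynamics, *Electron. J. Probab.* 25 (2020), no. 138; arXiv:1811.01366.
- **[St]** E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993, Chapters I and VI.
- **[ZP]** V. V. Zhikov, A. L. Pyatnitskii, Homogenization of random singular structures and random measures, *Izv. Math.* 70 (2006).
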